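\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\mf}{\mathfrak}
\newcommand{\fa}{\mf a}\newcommand{\fb}{\mf b}\newcommand{\fc}{\mf c}
\newcommand{\fd}{\mf d}\newcommand{\fe}{\mf e}\newcommand{\ff}{\mf f}
\newcommand{\fg}{\mf g}\newcommand{\fh}{\mf h}\newcommand{\fk}{\mf k}
\newcommand{\fm}{\mf m}\newcommand{\fn}{\mf n}\newcommand{\fr}{\mf r}
\newcommand{\fs}{\mf s}\newcommand{\fz}{\mf z}
\newcommand{\gl}{\mf{gl}}\renewcommand{\sl}{\mf{sl}}
\renewcommand{\sp}{\mf{sp}}\newcommand{\so}{\mf{so}}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\ssE}{\mathsf E}\newcommand{\ssF}{\mathsf F}
\newcommand{\ssG}{\mathsf G}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
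\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Smooth affine spherical varieties]
{A short proof of the classification of smooth affine spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knop and Van Steirteghem classified smooth affine spherical varieties in
terms of primitive spherical triples, starting from the known lists of
spherical modules and of reductive spherical subgroups. We give a short and
elementary proof of their theorem from the same two lists. With the exception
of one series and one single case, every primitive spherical triple with
non-zero fiber can be converted into a primitive spherical module. The
classification then follows because such a module has at most two irreducible
summands.
\end{abstract}

\maketitle

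\section{Introduction}

Let a connected complex reductive group $G$ act on a normal variety $X$. One
calls $X$ \emph{spherical} if it contains an open orbit of a Borel subgroup.
If $X$ is also smooth and affine, then Luna's slice theorem \cite{Lu} gives
$X\simeq G\times^HV$, with $H$ a reductive subgroup and $V$ an $H$-module.
Knop and Van Steirteghem \cite{KVS} determined the triples
$([\fg,\fg],[\fh,\fh],V)$ which arise in this way. The purpose of this
article is to give a simpler proof of their result (Theorem~\ref{main} and
Tables~\ref{modules} through~\ref{nonsimple}).

These varieties are the local models of multiplicity free Hamiltonian
manifolds \cite{Br1,Sj}. Their list has also been used in the study of
quasi-Hamiltonian manifolds \cite{PVS} and of $L$-functions \cite{Sa}.

Two cases of the theorem are older. The case $V=0$ is due to Kr\"amer
\cite{Kr}, Brion \cite{Br2} and Mikityuk \cite{Mi}, and the case $G=H$ to Kac
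\cite{Kac}, Benson--Ratcliff \cite{BR} and Leahy \cite{Le}. We quote these two
classifications, as does \cite{KVS}. What has to be proved is the mixed case.
Camus \cite{Ca} treated it for groups of type $\mathsf A$. For arbitrary
groups the only proof we know is the one in \cite{KVS}.

That proof rests on the theory of actions on cotangent bundles. It uses the
generic isotropy algebra of every pair in the Kr\"amer--Brion--Mikityuk list,
obtained with the help of tables of \'Elashvili and Schwarz, and it needs to
know which central tori keep a module spherical. Triples are then built up as
graphs, with separate arguments for simple extensions, for several fiber
components, for several base components, and for cycles.

We use none of these steps. The Iwasawa decomposition, dimension counts and a
few explicit invariants suffice to discard most pairs $(\fg,\fh)$
(Section~\ref{sec:base}). Apart from two easy exceptions, each remaining kind
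of pair can be replaced by a module, its \emph{linear model}, without
affecting sphericality (Section~\ref{sec:linear}). The replacement takes
irreducible summands of $V$ to irreducible summands, so no question about
central tori arises. Applied to all components of $(\fg,\fh)$, it turns a
primitive spherical triple into a primitive spherical module. In such a module
at most one simple factor acts on two summands. This one fact replaces the
analysis of graphs, and the mixed cases can be read off from the list of
modules (Section~\ref{sec:reduced}).

Several ingredients are not new. Passing to the isotropy group of a Borel
subgroup is standard; see \cite{Pa}. From \cite{KVS} we take the models of
Hermitian symmetric pairs (their reduction lemma, for which we give a direct
proof), the two inference rules, and the idea of discarding pairs by
dimensions and multiplicities. Reductions to linear actions were also used by
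He, Nishiyama, Ochiai and Oshima \cite{HNOO} for the related problem of
finding the parabolic subgroups of a symmetric subgroup which are spherical in
$G$; see \cite{Pr} for non-symmetric subgroups. In Section~\ref{sec:base} we
test a pair by looking up another one in the list, as is done in \cite{KR}.
Our contribution is to extend linear models to the other pairs and to deduce
the classification from them. No result of \cite{KVS}, \cite{HNOO}, \cite{Pr}
or \cite{KR} is assumed.

\subsection*{Notation}
The ground field is $\CC$. Sums of Lie algebras in the tables are direct, and
factors $\sl(1)$, $\so(1)$, $\sp(0)$ are to be omitted. We write $\CC^n$ for
the defining module of a classical Lie algebra. The spin module of $\so(n)$ is
$\Sigma_n$; for even $n$ this means either half-spin module. The symbols
$(\fe,E)$ and $(\fe',E')$ stand for any of $(\sl(k),\CC^k)$ or
$(\sp(2k),\CC^{2k})$ with $k\ge1$. Labels such as M1, T1, K1, N1, L1 refer to
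rows of the tables at the end.

\section{Primitive spherical triples}

A \emph{triple} $(\fg,\fh,V)$ consists of semisimple Lie algebras
$\fh\subseteq\fg$ and a finite-dimensional $\fh$-module $V$. We fix a
decomposition $V=V_1\oplus\dots\oplus V_t$ into irreducible modules. The
endomorphisms which are scalar on each $V_i$ form a Cartan subalgebra $\fz$ of
$\gl(V)^\fh$. We also fix a Cartan subalgebra $\fs$ of the centralizer of
$\fh$ in $\fg$. We put $\bar\fh=\fh\oplus\fs$ and let $\fs$ act trivially on
$V$. The following terminology is that of \cite[Section~2]{KVS}.

\begin{defn}
A triple is \emph{spherical} if
\[
\fb+\bar\fh=\fg\qquad\text{and}\qquad
\bigl((\fb\cap\bar\fh)+\fz\bigr)v=V
\]
for some Borel subalgebra $\fb\subseteq\fg$ and some $v\in V$. It is
\emph{primitive} if it is not a direct sum of two non-zero triples and is not
of the form $(\fk,\fk,0)$ or $(0,0,V)$. A pair $(\fg,\fh)$ is spherical or
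primitive if $(\fg,\fh,0)$ is.
\end{defn}

Triples are considered up to isomorphism, outer automorphisms included. A
\emph{spherical module} will mean a spherical triple with $\fg=\fh$.

The pair $(\fg,\fh)$ is a direct sum of indecomposable pairs $(\fg_0,\fh_0)$,
its \emph{components}. Those with $\fg_0\ne\fh_0$ are the \emph{base
components}. Join a component to $V_i$ whenever $\fh_0$ acts non-trivially on
$V_i$. The triple is indecomposable if and only if the resulting graph is
connected.

We call a simple factor of $\fh$ \emph{active} if it acts non-trivially on
$V$, and a \emph{hinge} if it acts non-trivially on at least two of the $V_i$.
In a primitive triple with $V\neq0$ every component has an active factor.

\section{The classification}

\begin{theorem}[{\cite[Theorem 4.1]{KVS}}]\label{main}
\

\noindent{\rm(1)} The primitive spherical triples with $V\ne0$ are exactly the
entries of Tables~\ref{modules} and~\ref{mixed} and the triples obtained from
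them by one or more applications of the inference rules
(Table~\ref{rules}).

\noindent{\rm(2)} The primitive spherical pairs are exactly the entries of
Tables~\ref{simple} and~\ref{nonsimple}.
\end{theorem}

The two classifications which we quote are the following.

\begin{itemize}
\item Statement (2) holds \cite{Kr,Br2,Mi}.
\item The primitive spherical modules are exactly the entries of
Table~\ref{modules} \cite{Kac,BR,Le}.
\end{itemize}

\noindent
The property of Table~\ref{modules} on which the proof turns is this:
\begin{equation}\label{hinge}
\text{\emph{A primitive spherical module has at most one hinge. If it has one,
it is among} M1--M5.}\tag{H}
\end{equation}

\section{Tools}

\subsection{Criterion for sphericality}
Let $(\fg,\fh)$ be a spherical pair. Call a Borel subalgebra $\fb$
\emph{generic} if $\fb+\bar\fh=\fg$. The generic $\fb$ form the open orbit of
the connected group $\bar H$ in the flag variety. Hence the image $\fr$ of
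$\fb\cap\bar\fh$ under the projection $\bar\fh\to\fh$ is well defined up to
conjugacy. It is the Lie algebra of a connected solvable subgroup $R$ of the
simply connected group of $\fh$. We have
\[
\dim\fr\le\dim(\fb\cap\bar\fh)=\dim\bar\fh-\dim\fg/\fb=:\delta .
\]
For a component $(\fg_0,\fh_0)$ we write $\fr_0$, $R_0$, $\delta_0$. Then
$\fr$ is the direct sum of the $\fr_0$. If $\fg_0=\fh_0$, then $\fr_0$ is a
Borel subalgebra.

\begin{lemma}\label{crit}
A triple is spherical if and only if $(\fg,\fh)$ is spherical and $R$ has an
open orbit in $\PP(V_1)\times\dots\times\PP(V_t)$.
\end{lemma}

\begin{proof}
The equation $(\fr+\fz)v=V$ says that the orbit of $v$ under
$R\times(\CC^\times)^t$ is open.
\end{proof}

Since $R$ lies in a Borel subgroup, $(\fh,\fh,V)$ is then spherical too. So a
simple factor of $\fh$ can only act on $V$ through modules which occur for it
in Table~\ref{modules}.

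\subsection{A projection lemma}
Let $(\fg,\fh,V)$ be spherical, let $(\fg_0,\fh_0)$ be a component, and let
$\ff$ be an ideal of $\fh_0$. Write $V_i=A_i\otimes C_i$, where $A_i$ is an
irreducible $\ff$-module and $C_i$ is a module for the complementary ideal of
$\fh$.

\begin{lemma}\label{proj}
\begin{enumerate}
\item $R_0$ has an open orbit in $\prod_i\PP(A_i)$. In particular
$\sum_i(\dim A_i-1)\le\delta_0$.
\item If $\dim A_i\ge2$ and $\dim C_i\ge2$, then $R_0$ has an open orbit in
the variety of flags $(\text{line}\subset\text{plane})$ in $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lie's theorem $R$ stabilizes a line $\ell_i\subseteq C_i^*$, and in (b)
also a plane $p_i\supset\ell_i$. Regard $v_i\in V_i$ as a map $C_i^*\to A_i$.
The rational maps $v_i\mapsto v_i(\ell_i)$ and
$v_i\mapsto(v_i(\ell_i),v_i(p_i))$ are dominant and $R$-equivariant, and $R$
acts on their targets through $R_0$. Now apply Lemma~\ref{crit}.
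\end{proof}

\begin{cor}\label{tests}
Suppose that $\ff$ is simple and active.
\begin{enumerate}
\item No subalgebra $\sl(2)\subseteq\ff$ commutes with $\fr_0$.
\item If $\ff=\so(n)$ and $\fr_0$ annihilates a vector $a\ne0$ of $\CC^n$,
then no $A_i$ is $\CC^n$.
\item If $\ff=\sp(2n)$ and $\fr_0$ preserves a non-trivial orthogonal
decomposition $\CC^{2n}=A'\perp A''$, then $\ff$ acts on only one $V_i$, and
this $V_i$ is $\CC^{2n}$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we contradict Lemma~\ref{proj} by a non-constant invariant
rational function.

(a) Let $e,h,f$ be a standard basis of such an $\sl(2)$ and let $A_i$ be
non-trivial. The lowest $h$-eigenspace of $A_i^*$ contains an
$\fr_0$-eigenvector $\varphi$. Then $e\varphi$ is an eigenvector of the same
weight, independent of $\varphi$. Take $e\varphi/\varphi$.

(b) Take $(a,v)^2/(v,v)$.

(c) By Table~\ref{modules}, a non-trivial $A_i$ is $\CC^{2n}$, or $\CC^5$ if
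$n=2$. The latter is excluded by (b), because $\fr_0$ acts on it through
$\sl(2)+\sl(2)=\so(4)$. Split the symplectic form as $\beta'+\beta''$
according to the decomposition. The invariant $\beta'(v,w)/\beta''(v,w)$ is
non-constant and depends only on the plane spanned by $v$ and $w$. So
Lemma~\ref{proj}(a) allows only one non-trivial $A_i$, and
Lemma~\ref{proj}(b) gives $\dim C_i=1$.
\end{proof}

\subsection{Calculating $\fr$}
We need $\fr$ only for a few pairs. Let $\fg^\theta$ be the fixed algebra of
an involution, $\fa$ a Cartan subspace, and $\fm$ the centralizer of $\fa$ in
$\fg^\theta$. The Iwasawa decomposition states that
$\fg=\fg^\theta\oplus\fa\oplus\fn$, where $\fn$ is the nilradical of a
parabolic subalgebra with Levi factor $\fm+\fa$. For the three kinds of
Grassmannians, $\fm$ is as follows (see \cite[Chapter~VI and
Appendix~C]{Kna}).

\begin{itemize}
\item For $\so(m)+\so(n)\subset\so(m+n)$, $m\ge n$, it is
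$\so(m-n)\subseteq\so(m)$.
\item For $\sp(2m)+\sp(2n)\subset\sp(2m+2n)$, $m\ge n$, it is
$\sp(2m-2n)+\sl(2)^n$. Here $\CC^{2n}=\CC^2\perp\dots\perp\CC^2$ and
$\CC^{2m}=\CC^{2m-2n}\perp\CC^{2n}$ as $\fm$-modules.
\item For $\mf s(\gl(m)+\gl(2))\subset\sl(m+2)$, $m\ge2$, it consists of the
traceless matrices $\diag(x,s,t,s,t)$ with $x\in\gl(m-2)$ and $s,t\in\CC$.
\end{itemize}

\begin{lemma}\label{iwasawa}
If $\fb+\fg^\theta=\fg$, then $\fb\cap\fg^\theta$ is conjugate in $\fg^\theta$
to a Borel subalgebra $\fb_\fm$ of $\fm$.
\end{lemma}

\begin{proof}
Such $\fb$ form a single orbit, and $\fb_\fm+\fa+\fn$ is one of them.
\end{proof}

In the pairs
\begin{align*}
Q(m)&=\bigl(\sp(2m+2),\ \sp(2m)+\sl(2)\bigr),&&m\ge1,\\
Q(m,n)&=\bigl(\sp(2m+2)+\sp(2n+2),\ \sp(2m)+\sl(2)+\sp(2n)\bigr),&&m,n\ge0,
\end{align*}
we call the factor written $\sl(2)$ \emph{inner} and the other non-zero
factors \emph{outer}. The second pair is N6; its inner factor is embedded
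diagonally.

\begin{cor}\label{quat}
For $Q(m)$ and $Q(m,n)$, the defining module of each outer factor has a
decomposition $\CC^{2k}=\CC^{2k-2}\perp\CC^2$ with the following property. Let
$\fd\simeq\sl(2)$ act diagonally on these planes and on the defining module of
the inner factor. Then $\fr$ is the sum of Borel subalgebras of the algebras
$\sp(2k-2)$ and of a subalgebra $\fc\subset\fd$. Here $\fc$ is a Borel
subalgebra for $Q(m)$ and a Cartan subalgebra for $Q(m,n)$.
\end{cor}

\begin{proof}
For $Q(m)$ this is Lemma~\ref{iwasawa}. A generic Borel subalgebra for
$Q(m,n)$ is also generic for the larger subalgebra
$(\sp(2m)+\sl(2))+(\sl(2)+\sp(2n))$. So $\fr$ has the stated form, with $\fc$
an intersection of two Borel subalgebras of $\fd$. The value of $\delta$ in
Table~\ref{nonsimple} shows that $\dim\fc=1$.
\end{proof}

Let $\fk$ be semisimple and let $U$ be an irreducible $\fk$-module such that a
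Borel subgroup has an open orbit in $\PP(U)$. We denote by $\fr(\fk,U)$ the
isotropy algebra, in that Borel subgroup, of a point of the open orbit. We let
$\fr(\fk,0)$ be a Borel subalgebra of $\fk$.

\begin{lemma}\label{models}
Let $(\fg,\fh)$ be a spherical pair.
\begin{enumerate}
\item If $\bar\fh$ is a Levi factor of a maximal parabolic subalgebra with
abelian nilradical $U$, then $\fr=\fr(\fh,U)$.
\item If $\fs=0$ and $\fh$ is the isotropy algebra of a point of an open
$G$-orbit in $\PP(U)$, where $U$ is an irreducible $\fg$-module, then
$\fr=\fr(\fg,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) restates the definitions. For (a), let $U^-$ be the opposite
nilradical, $B_0$ a Borel subgroup of $\bar H$, and $B=\exp(U^-)B_0$. The map
$(y,u)\mapsto\exp(y)\exp(u)\bar H$ identifies $U^-\times U$,
$B_0$-equivariantly, with a $B$-stable open subset of $G/\bar H$. Thus the
$B$-orbit of $\exp(u)\bar H$ is open exactly when $B_0u$ is open in $U$, and
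its isotropy group is $(B_0)_u$. This group commutes with $\exp(u)$. For such
$u$ it is therefore the intersection of $\bar H$ with the generic Borel
subgroup $\exp(-u)B\exp(u)$. Since $\fs$ acts on $U$ by all scalars, the Lie
algebra of $(B_0)_u$ projects onto $\fr(\fh,U)$.
\end{proof}

\section{The base components}\label{sec:base}

\begin{prop}\label{base}
Every base component of a primitive spherical triple with $V\ne0$ is in
Table~\ref{linear} or is one of
\begin{equation}\label{except}
\bigl(\ssG_2,\sl(3)\bigr),\qquad
\bigl(\sp(2m+2n),\sp(2m)+\sp(2n)\bigr)\ \text{ with }m\ge n\ge2.\tag{E}
\end{equation}
\end{prop}

\begin{proof}
A base component $(\fg_0,\fh_0)$ is in Table~\ref{simple} or~\ref{nonsimple}
and has an active factor $\ff$. We follow the marks in these tables.

\smallskip\noindent\emph{Mark $d$.}
By Lemma~\ref{proj}(a), $\ff$ has a non-trivial module of dimension at most
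$\delta_0+1$. The least dimension of a non-trivial module is $n$ for $\sl(n)$,
$2n$ for $\sp(2n)$, $n$ for $\so(n)$ with $n\ge7$, and $7,26,27,56,248$ for
$\ssG_2,\ssF_4,\ssE_6,\ssE_7,\ssE_8$. This excludes the rows marked $d$. In N1
it leaves only $\ff=\sl(n)$.

\smallskip\noindent\emph{Mark $x$.}
In K22, K25 and K27 the same bound forces $\ff=\sl(2)$. The image of $\fr_0$
in $\ff$ is non-zero, so $R_0$ has an open orbit in $\PP^1$, the flag variety
of $\sl(2)$. Hence $(\fg_0+\sl(2),\fh_0)$, with $\ff$ embedded diagonally, is
a primitive spherical pair. But it is not in Table~\ref{nonsimple}. In K17 the
bound forces $\ff$ to act through $\CC^9$. An open $R_0$-orbit in $\PP(\CC^9)$
gives $\fr_0+\so(8)=\so(9)$. Hence $(\ssF_4,\so(8))$ is spherical. But it is
not in Table~\ref{simple}.

\smallskip\noindent\emph{Mark $c$.}
Let $\fb$ be generic. Suppose that a factor $\sp(2n)$ of $\fh_0$ lies in a
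single simple factor $\fg_1=\sp(2n+2k)$ of $\fg_0$; here $k$ is $1$ or $2$.
The projection of $\bar\fh_0$ to $\fg_1$ lies in $\sp(2n)+\sp(2k)$, so
Lemma~\ref{iwasawa} applies to $\fb\cap\fg_1$. Therefore $\fb\cap\bar\fh_0$
contains a Borel subalgebra of $\sp(2n-2k)\subset\sp(2n)$, read as $0$ if
$n\le k$. In N5 with $m\ge3$ it contains, for the same reason, a Borel
subalgebra of
\[
\gl(m-2)\simeq\{\diag(x,t,t,t,t)\text{ of trace }0\}\subset\sl(m)+\fs .
\]
With $q(n)=n(n-1)$, these Borel subalgebras have dimensions $q(n-k+1)$ and
$\frac12q(m-1)$. In each row marked $c$ the dimensions add up to $\delta_0$,
so we have found all of $\fb\cap\bar\fh_0$. It follows that every simple
factor of $\fh_0$ contains an $\sl(2)$ commuting with $\fr_0$. This
contradicts Corollary~\ref{tests}(a). The same contradiction arises in K8 with
$n\ge3$, where $\fr_0\subseteq\so(m-n)$.

\smallskip
There remain K8 with $n\le2$, N1 with $\ff=\sl(n)$, and the rows marked
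$\bullet$. Apart from $(\sl(2),0)$, which has no active factor, these are the
pairs in the statement.
\end{proof}

The two exceptions can be settled at once. We use here, and again in the next
section, that a Borel subgroup of $Sp(2k)$ has an open orbit in $\CC^{2k}$,
namely that of a lowest weight vector.

\begin{prop}\label{exceptions}
The triples {\rm T10} and {\rm T11} are spherical. Every primitive spherical
triple with $V\ne0$ and a base component in \eqref{except} is one of them.
\end{prop}

\begin{proof}
Consider $(\ssG_2,\sl(3))$, for which $\delta=2$. By Lemma~\ref{proj}(a) only
one $A_i$ is non-trivial, and it has dimension~$3$. Its flag variety has
dimension $3$, so $\dim C_i=1$ by Lemma~\ref{proj}(b). By primitivity there is
no other component, and $V$ is $\CC^3$ or its dual. A Chevalley involution of
$\ssG_2$ exchanges the two.

Conversely, recall that $\so(7)=\ssG_2+\so(6)$ and $\ssG_2\cap\so(6)=\sl(3)$.
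So a generic Borel subalgebra of $\ssG_2$ lies in a Borel subalgebra of
$\so(7)$ which is generic for $\so(6)$. By Lemma~\ref{iwasawa}, $\fr$
annihilates a non-isotropic vector of $\CC^6=\CC^3\oplus(\CC^3)^*$. Hence
$\fr$ lies in the standard $\sl(2)\subset\sl(3)$, and it is a Borel subalgebra
there since $\delta=2$. Thus $R$ has an open orbit in
$\CC^2\subset\PP(\CC^2\oplus\CC)$.

Now consider $(\sp(2m+2n),\sp(2m)+\sp(2n))$ with $m\ge n\ge1$. By
Lemma~\ref{iwasawa}, the defining module of either factor is a sum of
symplectic spaces on which $R$ acts as the product of their Borel subgroups.
So T11 is spherical. If $n\ge2$, then Corollary~\ref{tests}(c) applies to both
factors. By primitivity there is no other component, and $V$ is $\CC^{2m}$,
$\CC^{2n}$ or their sum. The $n$ factors $\sl(2)$ of $\fm$ give $n$ linearly
independent invariant pairings of $\CC^{2m}$ with $\CC^{2n}$. The quotient of
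two of them rules out the sum.
\end{proof}

\section{Linear models}\label{sec:linear}

Table~\ref{linear} assigns to each of its pairs $(\fg_0,\fh_0)$ a \emph{linear
model} $(\fk,U)$. It also lists certain irreducible $\fh_0$-modules $A$ and,
for each, an irreducible $\fk$-module $A^\flat$. For trivial $A$ we let
$A^\flat$ be trivial.

Let $(\fg_0+\fg_1,\fh_0+\fh_1,V)$ be a triple with $(\fg_0,\fh_0)$ in
Table~\ref{linear} and $V\ne0$. Write $V_i=A_i\otimes C_i$, with $A_i$ an
$\fh_0$-module and $C_i$ an $\fh_1$-module.

\begin{defn}
The module $V$ is \emph{admissible} at $(\fg_0,\fh_0)$ if every non-trivial
$A_i$ is listed in Table~\ref{linear}. In L9 and L10 we require in addition
that the defining module of an outer factor $\sp(2k)$, $k\ge2$, have
multiplicity at most one in $V|_{\fh_0}$. The \emph{linearization} at
$(\fg_0,\fh_0)$ is then the triple
\[
(\fk+\fg_1,\ \fk+\fh_1,\ U\oplus V^\flat),\qquad
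V^\flat=\bigoplus_iV_i^\flat,\quad V_i^\flat=A_i^\flat\otimes C_i .
\]
\end{defn}

\begin{lemma}\label{admissible}
If the triple is spherical, then $V$ is admissible.
\end{lemma}

\begin{proof}
There is no condition in L1--L5. In L6--L8, Table~\ref{modules} allows only
two further kinds of modules. One is $\CC^n$ for the pair $(\so(n+1),\so(n))$,
including $(\sl(4),\sp(4))=(\so(6),\so(5))$. It is excluded by
Corollary~\ref{tests}(b), since $\fr_0\subseteq\so(n-1)$. The other is
$S^2\Sigma_6$ for $(\so(7),\so(6))$. It has dimension $10$, whereas
$\delta_0=6$.

In L9 and L10, Corollaries~\ref{quat} and~\ref{tests}(c) deal with the outer
factors $\sp(2k)$, $k\ge2$. On the remaining $A_i$ the algebra $\fr_0$ acts
through $\fc$. Lemma~\ref{proj}(a) gives $\dim A_i\le\dim\fc+1\le3$, so at
most one simple factor acts on $A_i$.
\end{proof}

\begin{prop}\label{linearize}
Let $V$ be admissible. Then the triple is spherical if and only if its
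linearization is, and it is primitive if and only if its linearization is.
\end{prop}

\begin{proof}
In the graph of the triple, the vertex $(\fg_0,\fh_0)$ is replaced by a
connected graph with the same neighbors. This proves the second claim.

For the first we may assume that $(\fg_1,\fh_1)$ is spherical. Let $\fr_1$ be
its algebra $\fr$. Apply Lemma~\ref{crit} to the linearization and, if
$U\ne0$, pass to the fiber over a point of the open orbit in $\PP(U)$. This
shows that the linearization is spherical if and only if the group of
$\fr(\fk,U)+\fr_1$ has an open orbit in $\prod\PP(V_i^\flat)$. We must compare
this with the action of $\fr_0+\fr_1$ on $\prod\PP(V_i)$.

In L1--L8 the two actions are the same. Indeed, one of $\fh_0$ and $\fk$
contains the other, and $A\simeq A^\flat$ over the smaller one. Moreover
$\fr_0=\fr(\fk,U)$. In L1--L4 this is Lemma~\ref{models}(a). In L5--L7 it is
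Lemma~\ref{models}(b), applied to the identity matrix, a non-degenerate
bivector and a non-isotropic vector, respectively. In L8 it is
Lemma~\ref{iwasawa}.

In L9 and L10 we use Corollary~\ref{quat} and identify $\fk$ with $\fd$, so
that $\fr(\fk,U)=\fc$. Suppose that $V_i=\CC^{2k-2}\perp\CC^2$ is the defining
module of an outer factor with $k\ge2$. The projection
$\PP(V_i)\dashrightarrow\PP(\CC^2)=\PP(V_i^\flat)$ is $R$-equivariant with
fibers $\CC^{2k-2}$. The group $R$ contains a Borel subgroup of $Sp(2k-2)$.
This subgroup has an open orbit in each fiber and acts trivially on
$\PP(\CC^2)$ and on all other $V_j$. So replacing $V_i$ by $V_i^\flat$ does
not affect the existence of an open orbit. After these replacements $\fr_0$
acts through $\fc$, and again the two actions are the same.
\end{proof}

\section{Reduced triples}\label{sec:reduced}

We now prove Theorem~\ref{main}(1).

\subsection{The inference rules}
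Rule I is inverse to linearization at a component $Q(m)$ whose outer factor is
inactive. (In $Q(1)$ either factor may be taken as the outer one.) Rule II is
inverse to linearization at a component $(\so(7),\so(6))$, because
$\Sigma_5$ is the module $\CC^4$ of $\sp(4)$ and $\Sigma_6$ is the module
$\CC^4$ of $\sl(4)$ or its dual.

Call a primitive spherical triple \emph{reduced} if it has no component of
these two kinds. By Lemma~\ref{admissible} and Proposition~\ref{linearize},
the rules take primitive spherical triples to primitive spherical triples, and
every such triple with $V\neq0$ comes from a reduced one.

\subsection{The entries of Table~\ref{mixed} are spherical}
For T10 and T11 this is Proposition~\ref{exceptions}. Every other entry is
admissible at its base component. Its linearization is $(\so(n-1),\Sigma_{n-1})$
for T8 with $n=8,10$, and otherwise the module shown in the list in
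\ref{readoff} below. (For $n=2$, T5 is a case of T13.) All these are in
Table~\ref{modules}, so Proposition~\ref{linearize} applies.

\subsection{Table~\ref{mixed} is complete}\label{readoff}
Let $(\fg,\fh,V)$ be reduced, with $\fg\ne\fh$ and $V\ne0$. By
Propositions~\ref{base} and~\ref{exceptions} we may assume that all base
components are in Table~\ref{linear}. Linearizing at each of them in turn, we
obtain a primitive spherical module $W$.

Two cases are immediate. If a base component is of type L8, then $n\ge8$ and
$\Sigma_{n-1}$ occurs in $W$. Table~\ref{modules} gives $W=\Sigma_7$ or
$W=\Sigma_9$, and the triple is T8. If a base component is $Q(m)$ with
inactive inner factor, then $m\ge2$ because the triple is reduced.
Admissibility and primitivity give $V=\CC^{2m}$, which is T11.

In all other cases, \emph{every base component produces a hinge of $W$} in its
algebra $\fk$. If $U\ne0$, this is because all simple factors of $\fk$ act on
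$U$ and at least one acts on $V^\flat$. If $U=0$, the component is $Q(m)$ and
both its factors are active. They act on different $V_i$, so $\fk=\sl(2)$ is a
hinge.

By \eqref{hinge} there is exactly one base component, and $W$ is one of
M1--M5. It remains to decide which summand of $W$ is $U$ and to look that
summand up in Table~\ref{linear}, up to automorphisms of the simple factors.
The other summand is $V^\flat$. If $U=0$ the hinge is $\sl(2)$, so that
$V^\flat=W$ is M5. The result is:
\[
\begin{array}{l|l|l|l}
W&U&V^\flat&\text{base component and triple}\\ \hline
\text{M1}&\CC^m\otimes\CC^n,\ m\ge2&\CC^n&\text{L1: T1;\quad L5: T5}\\
\text{M1}&\CC^n&\CC^m\otimes\CC^n&\text{L1: T3}\\
\text{M2}&\Lambda^2\CC^n&\CC^n&\text{L2: T7;\quad L6: T6}\\
\text{M2}&\CC^n&\Lambda^2\CC^n&\text{L1: T4}\\
\text{M3}&\CC^{2n}&\CC^{2n}&\text{none}\\
\text{M4}&\CC^8&\Sigma_8&\text{L3: T9;\quad L7: T8 with $n=7$}\\
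\text{M5}&E'\otimes\CC^2&\CC^2\otimes E&\text{L1: T2;\quad L10: T12, T13, T14}\\
\text{M5}&0&W&\text{L9: T15, T16}
\end{array}
\]
For L10 we get T12, T13 or T14 according as the active factor is an outer
$\sp(2k)$ with $k\ge2$, the inner factor, or an outer $\sp(2)$. For L9 we get
T15 if $m\ge2$ and T16 if $m=1$.

This determines $V$ up to duals and the choice of a half-spin module, and
these choices do not change the triple. In L1, L2 and L5 a Chevalley
involution of $\fg_0$ preserves $\fh_0$ and dualizes its modules, and the same
holds for the components with $\fg_0=\fh_0$. The half-spin modules of
$\fh_0=\so(n)$ are exchanged by a reflection in $O(n)$, which acts on $\fg_0$
as well. The proof of Theorem~\ref{main} is complete. \qed

\clearpage

\begin{table}[htbp]
\caption{Primitive spherical modules $(\fh,\fh,V)$. Hinges are underlined. By
triality, the summands in M4 may be any two distinct $8$-dimensional
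irreducible modules.}\label{modules}
\small
$\begin{array}{llll}
&\fh&V&\\ \hline
&\sl(m)+\sl(n)&\CC^m\otimes\CC^n&m\ge1,\ n\ge2\\
&\sl(n)&S^2\CC^n&n\ge2\\
&\sl(n)&\Lambda^2\CC^n&n\ge4\\
&\sp(2n)+\sl(m)&\CC^{2n}\otimes\CC^m&n\ge2,\ 1\le m\le3\\
&\sp(4)+\sl(m)&\CC^4\otimes\CC^m&m\ge4\\
&\so(n)&\CC^n&n=5\text{ or }n\ge7\\
&\so(n)&\Sigma_n&n=7,9,10\\
&\ssG_2&\CC^7&\\
&\ssE_6&\CC^{27}&\\ \hline
\text{M1}&\sl(m)+\underline{\sl(n)}&(\CC^m\otimes\CC^n)\oplus\CC^n\text{ or }
 (\CC^m\otimes\CC^n)\oplus(\CC^n)^*&m\ge1,\ n\ge3\\
\text{M2}&\underline{\sl(n)}&\Lambda^2\CC^n\oplus\CC^n\text{ or }
 \Lambda^2\CC^n\oplus(\CC^n)^*&n\ge4\\
\text{M3}&\underline{\sp(2n)}&\CC^{2n}\oplus\CC^{2n}&n\ge2\\
\text{M4}&\underline{\so(8)}&\CC^8\oplus\Sigma_8&\\
\text{M5}&\fe'+\underline{\sl(2)}+\fe&(E'\otimes\CC^2)\oplus(\CC^2\otimes E)&\\[2pt]
\hline
\end{array}$
\end{table}

\begin{table}[htbp]
\caption{Spherical triples with $\fg\ne\fh$ and $V\ne0$. The algebra in the
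third column is added to both $\fg_0$ and $\fh_0$.}\label{mixed}
\small
$\begin{array}{lllll}
&(\fg_0,\fh_0)&\text{added}&V&\\ \hline
\text{T1}&(\sl(m+n),\sl(m)+\sl(n))&&\CC^n&m\ge2,\ n\ge3\\
\text{T2}&(\sl(m+2),\sl(m)+\sl(2))&\fe&\CC^2\otimes E&m\ge1\\
\text{T3}&(\sl(n+1),\sl(n))&\sl(m)&\CC^m\otimes\CC^n&m\ge1,\ n\ge3\\
\text{T4}&(\sl(n+1),\sl(n))&&\Lambda^2\CC^n&n\ge4\\
\text{T5}&(\sl(n)+\sl(n),\sl(n))&&\CC^n&n\ge2\\
\text{T6}&(\sl(2n),\sp(2n))&&\CC^{2n}&n\ge2\\
\text{T7}&(\so(2n),\sl(n))&&\CC^n&n\ge4\\
\text{T8}&(\so(n+1),\so(n))&&\Sigma_n&n=7,8,10\\
\text{T9}&(\so(10),\so(8))&&\Sigma_8&\\
\text{T10}&(\ssG_2,\sl(3))&&\CC^3&\\
\text{T11}&(\sp(2m+2n),\sp(2m)+\sp(2n))&&\CC^{2n}&m,n\ge1\\
\text{T12}&Q(m,n)&&\CC^{2n}&m\ge0,\ n\ge2\\
\text{T13}&Q(m,n)&\fe&\CC^2_{\rm inner}\otimes E&m,n\ge0\\
\text{T14}&Q(m,1)&\fe&\CC^2_{\rm outer}\otimes E&m\ge0\\
\text{T15}&Q(m)&\fe&\CC^{2m}\oplus(\CC^2\otimes E)&m\ge2\\
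\text{T16}&Q(1)&\fe'+\fe&
 \multicolumn{2}{l}{(E'\otimes\CC^2_{\rm outer})\oplus(\CC^2_{\rm inner}\otimes E)}\\
\hline
\end{array}$
\end{table}

\begin{table}[htbp]
\caption{Inference rules}\label{rules}
\small
\begin{tabular}{lp{13cm}}
\hline
I&Replace a component $(\sl(2),\sl(2))$ by $(\sp(2m+2),\sp(2m)+\sl(2))$,
$m\ge1$, with $\sp(2m)$ acting trivially on $V$.\\[2pt]
II&Suppose that $(\sp(4),\sp(4))$ is a component and that $V|_{\sp(4)}$ is a
sum of copies of $\CC$ and $\CC^4$. Replace the component by
$(\so(7),\so(6))$, and in each $V_i$ extend $\CC^4$ to the module $\CC^4$ or
$(\CC^4)^*$ of $\sl(4)=\so(6)$.\\ \hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{Primitive spherical pairs with $\fg$ simple. A star means
$\dim\fs=1$; otherwise $\fs=0$. The number $\delta$, which is $\dim\bar\fh$
minus the number of positive roots of $\fg$, is shown where
Section~\ref{sec:base} uses it; $q(n)=n(n-1)$. In K8 with $n=2$ read
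$\fh=\so(m)$ with a star.}\label{simple}
\small
$\begin{array}{llllll}
&\fg&\fh&&\delta&\text{mark}\\ \hline
\text{K1}&\sl(m+n)&\sl(m)+\sl(n)\ *&m\ge n\ge1&&\bullet\\
\text{K2}&\sl(2n)&\sp(2n)&n\ge2&&\bullet\\
\text{K3}&\sl(2n+1)&\sp(2n)\ *&n\ge2&1&d\\
\text{K4}&\sl(n)&\so(n)&n\ge3&0&d\\
\text{K5}&\sp(2m+2n)&\sp(2m)+\sp(2n)&m\ge n\ge1&&\bullet\\
\text{K6}&\sp(2n+2)&\sp(2n)\ *&n\ge1&q(n)&c\\
\text{K7}&\sp(2n)&\sl(n)\ *&n\ge2&0&d\\
\text{K8}&\so(m+n)&\so(m)+\so(n)&m\ge n\ge1,\ m+n\ge7&&\text{see }c\\
\text{K9}&\so(2n)&\sl(n)\ *&n\ge4&&\bullet\\
\text{K10}&\so(2n+1)&\sl(n)\ *&n\ge3&0&d\\
\text{K11}&\so(7)&\ssG_2&&5&d\\
\text{K12}&\so(8)&\ssG_2&&2&d\\
\text{K13}&\so(9)&\mf{spin}(7)&&5&d\\
\text{K14}&\so(10)&\mf{spin}(7)\ *&&2&d\\ \hline
\text{K15}&\ssG_2&\sl(3)&&2&\bullet\\
\text{K16}&\ssG_2&\sl(2)+\sl(2)&&0&d\\
\text{K17}&\ssF_4&\so(9)&&12&x\\
\text{K18}&\ssF_4&\sp(6)+\sl(2)&&0&d\\
\text{K19}&\ssE_6&\sp(8)&&0&d\\
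\text{K20}&\ssE_6&\ssF_4&&16&d\\
\text{K21}&\ssE_6&\so(10)\ *&&&\bullet\\
\text{K22}&\ssE_6&\sl(6)+\sl(2)&&2&x\\
\text{K23}&\ssE_7&\ssE_6\ *&&16&d\\
\text{K24}&\ssE_7&\sl(8)&&0&d\\
\text{K25}&\ssE_7&\so(12)+\sl(2)&&6&x\\
\text{K26}&\ssE_8&\so(16)&&0&d\\
\text{K27}&\ssE_8&\ssE_7+\sl(2)&&16&x\\ \hline
\end{array}$
\end{table}

\begin{table}[htbp]
\caption{Primitive spherical pairs with $\fg$ not simple. The subscripts of a
factor of $\fh$ list the factors of $\fg$ to which it maps non-trivially.
Parameters are $\ge0$ unless restricted.}\label{nonsimple}
\footnotesize\setlength{\arraycolsep}{3pt}\medmuskip=1mu
$\begin{array}{llllll}
&\fg&\fh&&\delta&\text{mark}\\ \hline
\text{N1}&\ff+\ff&\ff_{12}&\ff\text{ simple}&\rk\ff&\text{see }d\\
\text{N2}&\sl(n+1)+\sl(n)&\sl(n)_{12}\ *&n\ge2&0&d\\
\text{N3}&\so(n+1)+\so(n)&\so(n)_{12}&n\ge5&0&d\\
\text{N4}&\sp(2n+4)+\sp(4)&\sp(2n)_1+\sp(4)_{12}&n\ge1&q(n-1)&c\\
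\text{N5}&\sl(m+2)+\sp(2n+2)&\sl(m)_1+\sl(2)_{12}+\sp(2n)_2\ *&m\ge1&
 \frac12q(m-1)+q(n)&c\\
\text{N6}&\sp(2m+2)+\sp(2n+2)&\sp(2m)_1+\sl(2)_{12}+\sp(2n)_2&&
 q(m)+q(n)+1&\bullet\\
\text{N7}&\sp(2m+2)+\sp(4)+\sp(2n+2)&
 \multicolumn{2}{l}{\sp(2m)_1+\sl(2)_{12}+\sl(2)_{23}+\sp(2n)_3}&q(m)+q(n)&c\\
\text{N8}&\sp(2l+2)+\sp(2m+2)+\sp(2n+2)&
 \multicolumn{2}{l}{\sp(2l)_1+\sp(2m)_2+\sp(2n)_3+\sl(2)_{123}}&
 q(l)+q(m)+q(n)&c\\ \hline
\end{array}$
\end{table}

\begin{table}[htbp]
\caption{Base components and their linear models. The pair $(\so(8),\so(6))$
is L2 with $n=4$, by triality, and $(\sl(2)+\sl(2),\sl(2))$ is
$Q(0,0)$.}\label{linear}
\small
$\begin{array}{llllll}
&(\fg_0,\fh_0)&&\fk&U&A\mapsto A^\flat\\ \hline
\text{L1}&(\sl(m+n),\sl(m)+\sl(n))&m\ge1,\ n\ge2&\fh_0&
 \CC^m\otimes(\CC^n)^*&A\mapsto A\\
\text{L2}&(\so(2n),\sl(n))&n\ge4&\fh_0&\Lambda^2\CC^n&A\mapsto A\\
\text{L3}&(\so(n+2),\so(n))&n\ge5,\ n\ne6&\fh_0&\CC^n&A\mapsto A\\
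\text{L4}&(\ssE_6,\so(10))&&\fh_0&\Sigma_{10}&A\mapsto A\\ \hline
\text{L5}&(\sl(n)+\sl(n),\sl(n))&n\ge3&\fg_0&\End\CC^n&A\mapsto A\otimes\CC\\
\text{L6}&(\sl(2n),\sp(2n))&n\ge2&\fg_0&\Lambda^2\CC^{2n}&
 \CC^{2n}\mapsto\CC^{2n}\\
\text{L7}&(\so(n+1),\so(n))&n\ge7\text{ odd}&\fg_0&\CC^{n+1}&
 \Sigma_n\mapsto\Sigma_{n+1}\\ \hline
\text{L8}&(\so(n+1),\so(n))&n\ge6\text{ even}&\so(n-1)&0&
 \Sigma_n\mapsto\Sigma_{n-1}\\
\text{L9}&Q(m)&m\ge1&\sl(2)&0&\dagger\\
\text{L10}&Q(m,n)&m,n\ge0&\sl(2)&\CC^2&\dagger\\ \hline
\end{array}$

\smallskip
\parbox{14cm}{In L1--L5 every irreducible $A$ is allowed.\\
$\dagger$ Either $A$ is a module of a single factor $\sl(2)$, inner or outer,
and $A^\flat=A$; or $A$ is the defining module of an outer factor $\sp(2k)$,
$k\ge2$, and $A^\flat=\CC^2$.}
\end{table}

\clearpage

\end{document}
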